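\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\V}{\mathscr V}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ddc}{dd^c}
\DeclareMathOperator{\MY}{MY}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
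\DeclareMathOperator{\ch}{ch}

\title{A short proof of the Miyaoka--Yau inequality for minimal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Miyaoka--Yau inequality of Guenancia and Taji for
minimal dlt pairs with standard coefficients, and of their semistability theorem
for log canonical pairs. The main inputs are the Aubin--Yau theorem and Simpson's
Bogomolov--Gieseker inequality, both applied on projective manifolds only. No
conic, cuspidal or orbifold metric appears, and we use neither pluripotential
theory nor restriction to surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A projective manifold with ample canonical bundle carries a K\"ahler--Einstein
metric \cite{Aub78,Yau78}. Yau \cite{Yau77} deduced from this an inequality
between its first two Chern classes, which Miyaoka \cite{Miy77} found
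independently for surfaces. Guenancia and Taji \cite{GT22} extended the
inequality to the singular varieties and pairs produced by the Minimal Model
Program. The purpose of this paper is to give a simpler proof of their results.
We work over $\CC$, in dimension $n\ge2$, with the terminology of \cite{KM98}.

\begin{bigthm}[Minimal varieties]\label{thmA}
If $X$ is a projective variety with terminal singularities and $K_X$ is nef, then
\[
\bigl(2(n+1)\,c_2(X)-n\,c_1^2(X)\bigr)\cdot K_X^{n-2}\ge0 .
\]
\end{bigthm}

This is a special case of the main theorem, which concerns the orbifold Chern
classes of a pair. Their definition is recalled in Section~\ref{sec:prelim}.

\begin{bigthm}[Minimal dlt pairs]\label{thmB}
Let $(X,D)$ be a projective dlt pair of dimension $n$, where
$D=\sum(1-\frac1{n_k})D_k$ with $n_k\in\mathbb N\cup\{\infty\}$. Suppose that
$K_X+D$ is nef, of numerical dimension $\nu$, and put $i=\min(\nu,n-2)$ and
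$j=n-2-i$. Then every ample divisor $H$ satisfies
\[
\bigl(2(n+1)\,c_2(X,D)-n\,c_1^2(X,D)\bigr)\cdot(K_X+D)^i\cdot H^j\ge0 .
\]
\end{bigthm}

\subsection*{Comments on Theorem \ref{thmB}}
$(a)$ In \cite{GT22} the components of $D$ are assumed to be $\Q$-Cartier. We do
not need this.

$(b)$ The proof also covers log smooth pairs with arbitrary rational coefficients
in $[0,1]$.

$(c)$ It yields an explicit lower bound for every ample polarization $A$ such that
$A-(K_X+D)$ is nef; see Theorem~\ref{thm:quant}.

\smallskip
The core of the argument is a bound on the slopes of the orbifold cotangent sheaf.
This sheaf, written $\Omega_g$, lives on a finite cover $g$ of $X$
(Definition~\ref{def:omega}).

\begin{bigthm}[Slopes of the orbifold cotangent sheaf]\label{thmC}
Let $(X,D)$ be a projective lc pair with rational coefficients, and let
$g\colon Z\to X$ be a finite adapted morphism. Let $A$ be an ample $\Q$-divisor
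such that $A-(K_X+D)$ is nef. Then every subsheaf $\G\subset\Omega_g$ satisfies
\[
c_1(\G)\cdot(g^*A)^{n-1}\le\frac{\rk\G}{n}\,(g^*A)^n .
\]
In particular, if $K_X+D$ is nef and big, then $\Omega_g$ and its dual are
semistable with respect to $g^*(K_X+D)$.
\end{bigthm}

As in \cite{GKPT19,GT22}, a Monge--Amp\`ere equation controls the slopes and
Simpson's Higgs bundle turns that control into a Chern class inequality. Both
halves are carried out differently here.

For the first half, \cite{GT22} equips $\Omega_g$ with a metric, which must then
have conic and cusp singularities. This calls for the regularity theory of
\cite{GP16} and, because the potentials are unbounded, for convergence results in
finite energy classes. We never put a metric on $\Omega_g$. Its maximal
destabilizing subsheaf is the annihilator of an ordinary subsheaf $\F\subset T_X$,
and the boundary affects its degree only through the list of components to which
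$\F$ is tangent. We estimate $\deg\F$ with \emph{smooth} K\"ahler metrics on a
resolution, whose Ricci forms concentrate along the boundary. They concentrate in
the normal direction, so a component tangent to $\F$ contributes nothing in the
limit. This is exactly the gain required. Moreover, a small ample perturbation of
the class allows us to lower all coefficients below $1$. The only a priori
estimate left is then a $\mathcal C^0$ bound, and it is elementary.

For the second half, \cite{GT22} approximates $(X,D)$ by klt pairs with new
orbifold structures, proves that their Chern classes converge, and constructs
stable orbifold Higgs sheaves on complete intersection surfaces. We keep the pair
fixed and do not ask for stability. We apply the Harder--Narasimhan filtration to
an ordinary Higgs bundle on a smooth $n$-fold lying over $X$. For the polarization
$K_X+D+tH$ this costs an error $O(t^{j+1})$, whereas the number in
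Theorem~\ref{thmB} appears at order $t^j$.

\subsection*{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} defines the orbifold cotangent sheaf and its Chern
classes, and states the two classical theorems we rely on.
\item Section~\ref{sec:ss} contains all the analysis and proves Theorem~\ref{thmC}.
\item Section~\ref{sec:MY} deduces Theorems~\ref{thmA} and~\ref{thmB}.
\end{itemize}

\subsection*{Earlier work}
For klt varieties with $K_X$ nef and big, the inequality is due to Greb, Kebekus,
Peternell and Taji \cite{GKPT19}. After \cite{GT22}, Claudon, Graf and Guenancia
\cite{CGG23} removed the $\Q$-Cartier hypothesis for klt pairs with $K_X+D$ nef and
big. For $D=0$ there are proofs by Zhang, Zhang and Zhang \cite{ZZZ25} and by Iwai,
Jinnouchi and Zhang \cite{IJZ26}, based on orbifold modifications and on
Bogomolov--Gieseker inequalities for orbifolds. De Borbon \cite{dB26} treats log
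smooth K\"ahler--Einstein pairs with real coefficients, using cone metrics and
parabolic bundles. These three papers apply in the K\"ahler category, which we do
not consider. The following ideas in our proof come from elsewhere.

\begin{itemize}
\item Bounding slopes with smooth approximate K\"ahler--Einstein metrics on a
resolution is Enoki's method \cite{Eno88}, developed by Guenancia \cite{Gue16}. A
Chern--Levine--Nirenberg argument controls a similar error term in
\cite[Claim~9.5]{GGK19}. Our barrier function is a variant of the one in
\cite{CGP13}.
\item Passing from invariant subsheaves of the orbifold tangent sheaf to
subsheaves of $T_X$, with the resulting degree formula, follows Campana and
P\u aun \cite{CP19}. The same formula gives the parabolic degree in \cite{dB26}.
\item The Higgs bundle $\Omega^1\oplus\cO$ is Simpson's \cite{Sim88}. Combining
the Harder--Narasimhan filtration with the Hodge index theorem goes back to
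\cite{Miy87,Lan04}; it is done for Higgs sheaves, with the same aim as here, in
\cite{ZZZ25}. Highly ramified covers serve to remove the poles of the Higgs field
in \cite{GT22} too.
\end{itemize}

\section{Preliminaries on orbifold differentials and Chern classes}\label{sec:prelim}

A \emph{pair} $(X,D)$ consists of a normal projective variety $X$ and a
$\Q$-divisor $D$ with coefficients in $[0,1]$ such that $K_X+D$ is $\Q$-Cartier.
All sheaves are coherent.

\subsection{The orbifold cotangent sheaf}

\begin{defin}[Adapted morphisms and differentials]\label{def:omega}
A dominant quasi-finite morphism $q\colon U\to X$ from a normal variety is
\emph{adapted} if $q^*D$ has integral coefficients. In that case $\Omega_q$ is the
reflexive sheaf of rational $1$-forms on $U$ which, at the generic point of each
prime divisor $P\subset U$, has the basis
\begin{equation}\label{eq:basis}
w^{-1}dz_1,\ dz_2,\ \dots,\ dz_n .
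\end{equation}
Here $z_1,\dots,z_n$ are local coordinates on $X$ in which $q(P)=\{z_1=0\}$, and
$w$ is a local equation of $q^*D$.
\end{defin}

Since $w$ divides $z_1$, the module spanned by \eqref{eq:basis} does not depend on
the choices. We have $c_1(\Omega_q)=q^*(K_X+D)$. If $q'\colon U'\to U$ is dominant
and quasi-finite with $U'$ normal, then comparing bases gives
\begin{equation}\label{eq:funct}
\Omega_{q\circ q'}=(q'^*\Omega_q)^{**}.
\end{equation}

\subsection{Charts}

\begin{defin}[Charts]
A \emph{chart} is an adapted morphism $q\colon U\to X$ such that $U$ is smooth,
$\Omega_q$ is locally free, and $B_U:=(q^*\lfloor D\rfloor)_{\rm red}$ has normal
crossings. The pair \emph{has charts in codimension two} if the images of finitely
many charts cover an open set $X^\circ$ whose complement has codimension at least
three.
\end{defin}

Every chart satisfies
\begin{equation}\label{eq:log}
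\Omega_q\subset\Omega^1_U(\log B_U).
\end{equation}
Indeed, $w^{-1}dz_1=(z_1/w)\,dz_1/z_1$, and the regular function $z_1/w$ vanishes
along $P$ unless $P\subset B_U$. The next lemma is the standard fact that gives a
meaning to Theorem~\ref{thmB}; compare \cite[\S2]{CGG23}.

\begin{lemma}\label{lem:charts}
Log smooth pairs, and dlt pairs with standard coefficients, have charts in
codimension two.
\end{lemma}

\begin{proof}
In the log smooth case, extract roots of local equations of the components of $D$.

In the dlt case we may work locally and discard closed subsets of codimension
three. So we may assume that $X$ is $\Q$-factorial \cite[Prop.~9.1]{GKKP11}. Then
$(X,D')$ is klt, where $D'=D-\lfloor D\rfloor$, and we may assume that
$N(K_X+D')=\operatorname{div}\phi$ for some integer $N>0$. Let $X'$ be the
normalization of $X$ in $\CC(X)(\phi^{1/N})$. In codimension one it ramifies
exactly over the components $D_k$ of $D'$, with index $n_k$. Hence $K_{X'}$ is the
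pull-back of $K_X+D'$, and $X'$ is klt \cite[Prop.~5.20]{KM98}.

Outside codimension three, a klt variety is covered by the images of quasi-finite
morphisms $U\to X'$, \'etale in codimension one, with $U$ smooth
\cite[\S9]{GKKP11}, \cite[\S3]{GKPT19}. The composite $q\colon U\to X$ is adapted
and $K_U+B_U=q^*(K_X+D)$, so $(U,B_U)$ is lc. A reduced lc curve on a smooth
surface is nodal. Thus $B_U$ has normal crossings outside codimension three, and
there $\Omega_q=\Omega_U^1(\log B_U)$ is locally free.
\end{proof}

\subsection{Chern classes}\label{ss:chern}
Suppose that $(X,D)$ has charts in codimension two. Following Mumford \cite{Mum83},
let $g\colon Z\to X$ be the normalization of $X$ in a finite Galois extension
containing the function fields of the charts, and put $Z^\circ=g^{-1}(X^\circ)$. The
Galois group is transitive on the fibres of $g$. So, by Zariski's main theorem, $g$
factors through a chart near each point of $Z^\circ$. By \eqref{eq:funct},
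$\Omega_g$ is locally free on $Z^\circ$. One sets
\[
c_2(X,D)=\frac1{\deg g}\,g_*\bigl(c_2(\Omega_g)\cap[Z^\circ]\bigr)
\in \mathrm A_{n-2}(X^\circ)_\Q=\mathrm A_{n-2}(X)_\Q ,
\]
and defines $c_1^2(X,D)$ in the same way from $c_1(\Omega_g)^2$. By
\eqref{eq:funct} and the projection formula, these classes do not change when $Z$
is replaced by a further finite cover. As any two covers are dominated by a third,
they are independent of all choices and agree with the classes of
\cite[\S3]{GT22}. For a vector bundle $\V$ of rank $n$ we abbreviate
\[
\MY(\V)=2(n+1)\,c_2(\V)-n\,c_1(\V)^2,
\]
and we write $\MY(X,D)$ for the same combination of $c_2(X,D)$ and $c_1^2(X,D)$.

\subsection{Two classical theorems}
We use $\ddc=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, so that
$\Ric\om=-\ddc\log\om^n$ represents the first Chern class.

\begin{theorem}[Aubin \cite{Aub78}, Yau \cite{Yau78}]\label{thm:AY}
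Let $(Y,\om)$ be a compact K\"ahler manifold of dimension $n$ and $\Phi$ a smooth
real function. There is a smooth function $\vp$ with $\om+\ddc\vp>0$ and
$(\om+\ddc\vp)^n=e^{\vp+\Phi}\om^n$.
\end{theorem}

\begin{theorem}[Simpson {\cite[Prop.~3.4]{Sim88}}; in this form, Langer \cite{Lan15}]\label{thm:BG}
Let $L$ be an ample $\Q$-divisor on a projective manifold of dimension $n$, and let
$(\E,\vartheta)$ be a torsion-free Higgs sheaf of rank $r$ which is slope
semistable with respect to $L$. Then
$\bigl(2r\,c_2(\E)-(r-1)\,c_1(\E)^2\bigr)\cdot L^{n-2}\ge0$. Equivalently,
\[
2\ch_2(\E)\cdot L^{n-2}\le\tfrac1r\,c_1(\E)^2\cdot L^{n-2}.
\]
\end{theorem}

\section{Slopes of the orbifold cotangent sheaf}\label{sec:ss}

\subsection{Setting}
Let $\F$ be a saturated subsheaf of the tangent sheaf of a normal variety. It is a
subbundle in codimension one. We say that $\F$ is \emph{tangent} to a prime divisor
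$\{z=0\}$ if the section $dz|_\F$ of $\F^*$ is divisible by $z$ at the generic point
of that divisor. For a $\Q$-divisor $\Delta=\sum d_k\Delta_k$ we put
\[
\Delta_\F=\sum_{\F\text{ not tangent to }\Delta_k}\max(d_k,0)\,\Delta_k .
\]

\subsection{The degree estimate}

\begin{theorem}[Degrees of distributions]\label{thm:deg}
Let $Y$ be a projective manifold of dimension $n$. Let $\Delta=\sum d_k\Delta_k$ be
a $\Q$-divisor with simple normal crossing support and coefficients $d_k\le1$,
possibly negative. Let $\alpha$ be a nef $\Q$-divisor such that
$\alpha-K_Y-\Delta$ is nef. Then every saturated subsheaf $\F\subset T_Y$ of rank
$r$ satisfies
\begin{equation}\label{eq:deg}
\bigl(K_Y+\Delta+c_1(\F)-\Delta_\F\bigr)\cdot\alpha^{n-1}\le\frac{n-r}{n}\,\alpha^n .
\end{equation}
\end{theorem}

\begin{proof}
Take an ample divisor $L$ such that $L+\Delta$ is ample. It is enough to prove
\eqref{eq:deg} for $\alpha+sL$ and $(1-s)\Delta$, where $s>0$ is small and
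rational. We may therefore assume that $\alpha$ and $\alpha-K_Y-\Delta$ are ample
and that all $d_k<1$.

\medskip\noindent
\textbf{Step 1.} \emph{The metrics.}

\noindent
Fix K\"ahler forms $\om$ and $\eta$ in the classes of $\alpha$ and
$\alpha-K_Y-\Delta$. Let $s_k$ be the canonical section of $\cO_Y(\Delta_k)$. Choose
a smooth hermitian metric on this bundle with $|s_k|^2\le\frac12$. Let $\Theta_k$ be
its first Chern form and $\nabla$ its Chern connection. For $0<\ep\le\frac12$ set
\[
u_k=|s_k|^2+\ep\le1,\qquad
\tau_k=\tfrac{\sqrt{-1}}{2\pi}\langle\nabla s_k,\nabla s_k\rangle\ge0,\qquad
\sigma_k=\frac{\ep}{u_k^2}\,\tau_k\ge0 .
\]
One has
\begin{equation}\label{eq:du}
\ddc u_k=\tau_k-|s_k|^2\Theta_k,\qquad
\tfrac{\sqrt{-1}}{2\pi}\,\partial u_k\wedge\bar\partial u_k=|s_k|^2\tau_k ,
\end{equation}
and hence
\begin{equation}\label{eq:theta}
\theta_k:=\Theta_k+\ddc\log u_k=\sigma_k+\frac{\ep}{u_k}\,\Theta_k .
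\end{equation}
By the Poincar\'e--Lelong formula, $\theta_k$ converges weakly to the current
$[\Delta_k]$ as $\ep\to0$. Throughout this section, constants are independent of
$\ep$.

The $\ddc$-lemma provides a smooth function $f$ with
$\Ric\om=-\om+\eta+\sum d_k\Theta_k+\ddc f$. By Theorem~\ref{thm:AY} there are
K\"ahler forms $\om_\ep=\om+\ddc\vp_\ep$ such that
\begin{equation}\label{eq:MA}
\om_\ep^n=e^{\vp_\ep+f}\prod_k u_k^{-d_k}\;\om^n .
\end{equation}
Their Ricci forms are
\begin{equation}\label{eq:ric}
\Ric\om_\ep=-\om_\ep+\eta+\sum_k d_k\theta_k .
\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{The Chern--Weil inequality.}

\noindent
The sheaf $\F$ is a subbundle of $T_Y$ outside a Zariski closed set $\Sigma$ of
codimension at least two. For a smooth real $(1,1)$-form $\gamma$ on $Y$, let
$\tr_\F\gamma$ be the trace of $\gamma|_\F$ with respect to $\om_\ep|_\F$, and put
\[
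I_\ep(\gamma)=\frac1n\int_{Y\setminus\Sigma}(\tr_\F\gamma)\,\om_\ep^n .
\]
Then $I_\ep(\om_\ep)=\frac rn\alpha^n$. If $\gamma\ge0$, then pointwise
\begin{equation}\label{eq:tr}
0\le\tfrac1n(\tr_\F\gamma)\,\om_\ep^n\le\gamma\wedge\om_\ep^{n-1}.
\end{equation}
Since $\om_\ep$ is K\"ahler, the mean curvature of $(T_Y,\om_\ep)$ is its Ricci
endomorphism. The Chern--Weil formula for saturated subsheaves
(\cite[Ch.~V, \S8]{Kob87}, \cite[Lemma~3.2]{Sim88}) expresses
$c_1(\F)\cdot\alpha^{n-1}$ as $I_\ep(\Ric\om_\ep)$ minus a positive multiple of the
squared $L^2$ norm of the second fundamental form. With \eqref{eq:ric} and
\eqref{eq:tr} this gives
\begin{equation}\label{eq:CW}
c_1(\F)\cdot\alpha^{n-1}\le-\frac rn\,\alpha^n+(\alpha-K_Y-\Delta)\cdot\alpha^{n-1}
+\sum_k d_k\,I_\ep(\theta_k).
\end{equation}

\medskip\noindent
\textbf{Step 3.} \emph{The contribution of an arbitrary component.}

\noindent
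We claim that
\begin{equation}\label{eq:err}
\lim_{\ep\to0}\int_Y\frac{\ep}{u_k}\,\om\wedge\om_\ep^{n-1}=0 .
\end{equation}
The measures $\om\wedge\om_\ep^{n-1}$ have total mass $\alpha^n$. The functions
$\ep/u_k$ are at most $1$, and tend to zero uniformly outside any neighbourhood of
$\Delta_k$. So \eqref{eq:err} follows from Lemma~\ref{lem:mass} below, applied with
$T_\ep=\om$ and $S=\Delta_k$.

Fix $C$ with $-C\om\le\Theta_k\le C\om$. By \eqref{eq:theta}, \eqref{eq:tr} and
\eqref{eq:err},
\begin{equation}\label{eq:any}
I_\ep(\theta_k)=I_\ep(\sigma_k)+o(1),\qquad
0\le I_\ep(\sigma_k)\le\int_Y\sigma_k\wedge\om_\ep^{n-1}
=\Delta_k\cdot\alpha^{n-1}+o(1).
\end{equation}

\medskip\noindent
\textbf{Step 4.} \emph{The contribution of a tangent component.}

\noindent
Suppose that $\F$ is tangent to $\Delta_k$. We show that $I_\ep(\sigma_k)\to0$. The
closed forms $T_\ep=\theta_k+C\om$ satisfy $T_\ep\ge\sigma_k\ge0$ and converge to
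$T=[\Delta_k]+C\om$. The set $\Sigma$ has measure zero for $T\wedge\om^{n-1}$,
because its codimension is at least two. Given $\delta>0$, let $U$ be the
neighbourhood of $S=\Sigma$ provided by Lemma~\ref{lem:mass}.

In a local trivialization, $s_k$ is a holomorphic function $z$, and $\nabla s_k$ is
$dz$ plus $z$ times a smooth form. By tangency, $dz|_\F$ is divisible by $z$ outside
$\Sigma$. On the compact set $Y\setminus U$ we therefore have
$\tau_k|_\F\le C_U|s_k|^2\,\om|_\F$, and so
$\sigma_k|_\F\le C_U\frac{\ep}{u_k}\,\om|_\F$. By \eqref{eq:tr},
\[
I_\ep(\sigma_k)\le\int_U T_\ep\wedge\om_\ep^{n-1}
+C_U\int_Y\frac{\ep}{u_k}\,\om\wedge\om_\ep^{n-1}.
\]
Using \eqref{eq:err} we get $\limsup I_\ep(\sigma_k)\le\delta$, and $\delta$ was
arbitrary.

Together with \eqref{eq:any}, this shows that
$\limsup\sum_k d_kI_\ep(\theta_k)\le\Delta_\F\cdot\alpha^{n-1}$. Letting $\ep\to0$ in
\eqref{eq:CW} proves \eqref{eq:deg}.
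\end{proof}

It remains to prove the lemma invoked in Steps 3 and 4. We keep the notation of
Step 1; in particular all $d_k<1$.

\begin{lemma}[No concentration of mass]\label{lem:mass}
Let $T_\ep$ be smooth closed semipositive $(1,1)$-forms in a fixed cohomology
class, converging weakly to a current $T$. Let $S\subsetneq Y$ be a Zariski closed
set of measure zero for $T\wedge\om^{n-1}$. Then for every $\delta>0$ there is an
open neighbourhood $U$ of $S$, in the euclidean topology, such that
\[
\limsup_{\ep\to0}\int_U T_\ep\wedge\om_\ep^{n-1}\le\delta .
\]
\end{lemma}

\begin{proof}
We first show that $|\vp_\ep|\le M$ for some constant $M$.

\smallskip\noindent
\emph{Upper bound.} Both $\om_\ep^n$ and $\om^n$ have mass $\alpha^n$, so Jensen's
inequality applied to \eqref{eq:MA} gives
$\int\vp_\ep\,\om^n\le\int(\sum d_k\log u_k-f)\,\om^n$. The right side is bounded,
since $\log|s_k|^2\le\log u_k\le0$. As $\ddc\vp_\ep\ge-\om$, Green's formula for
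$\om$ then bounds $\sup\vp_\ep$ from above.

\smallskip\noindent
\emph{Lower bound.} Choose $\beta\in(0,1)$ with $\beta\le1-d_k$ for all $k$. By
\eqref{eq:du},
\[
\ddc u_k^\beta=\beta u_k^{\beta-2}(\ep+\beta|s_k|^2)\,\tau_k
-\beta u_k^{\beta-1}|s_k|^2\,\Theta_k\ \ge\ \beta^2u_k^{\beta-1}\tau_k-C\om .
\]
For a small constant $c>0$, the uniformly bounded functions
$\psi_\ep=c\sum u_k^\beta$ thus satisfy
$\om+\ddc\psi_\ep\ge\frac12\om+c\beta^2\sum u_k^{\beta-1}\tau_k$. It follows that
\begin{equation}\label{eq:barrier}
(\om+\ddc\psi_\ep)^n\ge c'\prod_k u_k^{\beta-1}\,\om^n
\end{equation}
for some $c'>0$. Indeed, by compactness it suffices to check this near a given
point $y$. Let $J=\{k: y\in\Delta_k\}$. The form
$\om^{n-|J|}\wedge\bigwedge_{k\in J}\tau_k$ is positive near $y$ because $\Delta$ has
normal crossings, and the functions $u_k^{\beta-1}$ with $k\notin J$ are uniformly
bounded there.

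At a minimum point of $\vp_\ep-\psi_\ep$ we have $\om_\ep\ge\om+\ddc\psi_\ep$. There
\eqref{eq:MA} and \eqref{eq:barrier} give
$e^{\vp_\ep+f}\ge c'\prod u_k^{d_k+\beta-1}\ge c'$. Hence $\vp_\ep$ is uniformly
bounded below on $Y$.

\smallskip\noindent
\emph{Integration by parts.} Write $S$ as the common zero set of finitely many
sections $t_a$ of a hermitian line bundle, scaled so that
$v=\sum|t_a|^2\le\frac12$. For integers $\ell\ge1$ put
\[
\chi_\ell=-\tfrac1\ell\log(v+e^{-\ell}).
\]
These functions are smooth, take values in $[0,1]$, equal $1$ on $S$, and tend to
$0$ pointwise outside $S$. The function $\log v$ is $C_1\om$-plurisubharmonic for
some $C_1>0$, hence so is $\log(v+e^{-\ell})$. Thus
$\ddc\chi_\ell\le\frac{C_1}{\ell}\om$. Since $0\le\vp_\ep+M\le2M$, Stokes' formula
gives
\[
\int_Y\chi_\ell\,T_\ep\wedge(\om_\ep^{n-1}-\om^{n-1})
=\sum_{a+b=n-2}\int_Y(\vp_\ep+M)\,\ddc\chi_\ell\wedge T_\ep\wedge\om_\ep^a\wedge\om^b
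\le\frac{C_2}{\ell},
\]
where $C_2=2(n-1)MC_1\,\{T\}\cdot\alpha^{n-1}$. For $U=\{\chi_\ell>\frac12\}$ we obtain
\[
\limsup_{\ep\to0}\int_UT_\ep\wedge\om_\ep^{n-1}
\le\frac{2C_2}{\ell}+2\int_Y\chi_\ell\,T\wedge\om^{n-1}.
\]
The right side tends to $0$ as $\ell\to\infty$, by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Pulling back to a further finite cover multiplies both sides of the inequality by
its degree. So by \eqref{eq:funct} we may assume that $g$ is Galois. We may also
assume that $\G$ is the maximal destabilizing subsheaf of $\Omega_g$ with respect to
$g^*A$. It is saturated and, being unique, Galois invariant. By Galois descent for
vector spaces, its generic fibre in $\Omega^1_{\CC(X)}\otimes\CC(Z)$ is defined over
$\CC(X)$. Hence there is a saturated subsheaf $\F\subset T_X$ of rank $n-\rk\G$ such
that $\G$ consists of the sections of $\Omega_g$ that vanish on $\F$.

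The quotient $\Omega_g/\G$ is thus the sheaf of restrictions to $\F$ of sections of
$\Omega_g$. At the generic point of a prime divisor of $Z$, in the notation of
\eqref{eq:basis}, it equals
\[
g^*\F^*+\cO_Z\cdot w^{-1}dz_1|_\F .
\]
If $\F$ is tangent to $\{z_1=0\}$, this is $g^*\F^*$, because $w$ divides $z_1$.
Otherwise $dz_1|_\F$ belongs to a basis of $\F^*$, and that basis vector gets divided
by $w$. Therefore $c_1(\Omega_g/\G)=g^*(D_\F-c_1(\F))$, that is,
\begin{equation}\label{eq:c1G}
c_1(\G)=g^*\bigl(K_X+D+c_1(\F)-D_\F\bigr).
\end{equation}

Let $\pi\colon Y\to X$ be a log resolution, and write $K_Y+\Delta=\pi^*(K_X+D)$ with
$\pi_*\Delta=D$. The coefficients of $\Delta$ are at most $1$ since the pair is lc.
Apply Theorem~\ref{thm:deg} to $\alpha=\pi^*A$ and to the saturated subsheaf of $T_Y$
that agrees generically with $\F$. Exceptional divisors have zero intersection with
$\alpha^{n-1}$, so we obtain
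\[
\bigl(K_X+D+c_1(\F)-D_\F\bigr)\cdot A^{n-1}\le\frac{\rk\G}{n}\,A^n .
\]
By \eqref{eq:c1G} this is the required inequality. For the last assertion, fix any
$\G$, take $A=K_X+D+tH$ with $H$ ample, and let $t\to0$. \qed

\section{The Miyaoka--Yau inequality}\label{sec:MY}

\subsection{An inequality on projective manifolds}

\begin{propo}\label{prop:higgs}
Let $W$ be a projective manifold of dimension $n$, let $A$ be a nef and big
$\Q$-divisor on $W$, and let $\V\subset\Omega^1_W$ be a locally free subsheaf of rank
$n$. Suppose that $c_1(\G)\cdot A^{n-1}\le\frac{\rk\G}{n}A^n$ for all subsheaves
$\G\subset\V$. Then
\[
\MY(\V)\cdot A^{n-2}\ge-n\,\frac{\bigl(A^n-c_1(\V)\cdot A^{n-1}\bigr)^2}{A^n}.
\]
\end{propo}

\begin{proof}
Choose an ample divisor $M$ such that $\V$ embeds in a direct sum of copies of
$\cO_W(M)$. For rational $s>0$, consider the ample divisor $L=A+sM$. If
$\G\subset\V$ has rank $p$, then $pM-c_1(\G)$ is an effective class. It therefore
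meets $L^{n-1}-A^{n-1}$, a sum of products of nef classes, nonnegatively. Hence
\begin{equation}\label{eq:b}
c_1(\G)\cdot L^{n-1}\le\frac pn\,b,\qquad\text{where }
b=A^n+nM\cdot(L^{n-1}-A^{n-1})>0 .
\end{equation}

Give $\E=\V\oplus\cO_W$ the Higgs field $\vartheta(v,a)=(0,1)\otimes v$, and take slopes
with respect to $L$. A nonzero $\vartheta$-invariant subsheaf $\E'$ meets $\cO_W$
nontrivially: either $\E'\subset\cO_W$, or
$0\ne\vartheta(\E')\subset(\E'\cap\cO_W)\otimes\Omega_W^1$. So if its image in $\V$ has
rank $p$, then $\E'$ has rank $p+1$. Since $\E'\cap\cO_W$ has degree at most zero,
\eqref{eq:b} gives
\[
\mu(\E')\le\frac{p}{p+1}\cdot\frac bn\le\frac{b}{n+1}.
\]

Let $\E_k$ be the quotients of the Harder--Narasimhan filtration of the Higgs sheaf
$(\E,\vartheta)$, with ranks $r_k$ and slopes $\mu_k$. We have just seen that the
numbers $x_k=\frac b{n+1}-\mu_k$ are nonnegative. Put
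$x=\sum r_kx_k=b-c_1(\V)\cdot L^{n-1}$. Then $\sum r_kx_k^2\le x^2$, so
\begin{equation}\label{eq:var}
\sum r_k\bigl(\mu_k-\mu(\E)\bigr)^2=\sum r_kx_k^2-\frac{x^2}{n+1}\le\frac{n}{n+1}\,x^2 .
\end{equation}
Let $\xi_k=\frac{c_1(\E_k)}{r_k}-\frac{c_1(\E)}{n+1}$. We use in turn
Theorem~\ref{thm:BG} for each $\E_k$, the Hodge index inequality
$(\xi_k^2\cdot L^{n-2})\,L^n\le(\xi_k\cdot L^{n-1})^2$, and \eqref{eq:var}:
\begin{align*}
\frac{\MY(\V)\cdot L^{n-2}}{n+1}
&=\Bigl(\frac{c_1(\E)^2}{n+1}-\sum2\ch_2(\E_k)\Bigr)\cdot L^{n-2}
\ \ge\ \Bigl(\frac{c_1(\E)^2}{n+1}-\sum\frac{c_1(\E_k)^2}{r_k}\Bigr)\cdot L^{n-2}\\
&=-\sum r_k\,\xi_k^2\cdot L^{n-2}
\ \ge\ -\frac1{L^n}\sum r_k\bigl(\mu_k-\mu(\E)\bigr)^2
\ \ge\ -\frac{n}{n+1}\cdot\frac{x^2}{L^n}.
\end{align*}
As $s\to0$ we have $L\to A$ and $b\to A^n$, and the proposition follows.
\end{proof}

\subsection{The inequality for pairs}

\begin{theorem}[Miyaoka--Yau inequality with an error term]\label{thm:quant}
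Let $(X,D)$ be an lc pair which has charts in codimension two. Let $A$ be an ample
$\Q$-divisor such that $A-(K_X+D)$ is nef. Then
\[
\MY(X,D)\cdot A^{n-2}\ge-n\,\frac{\bigl((A-K_X-D)\cdot A^{n-1}\bigr)^2}{A^n}.
\]
\end{theorem}

\begin{proof}
Let $g\colon Z\to X$ be the cover of \S\ref{ss:chern}.

\medskip\noindent
\textbf{Step 1.} \emph{Passing to a manifold.}

\noindent
Choose a projective resolution $\rho\colon W\to Z$ such that
$\V_0=\rho^*\Omega_g/\text{torsion}$ is locally free and such that, with
$h=g\circ\rho$, the set $B=h^{-1}(\lfloor D\rfloor)$ is a simple normal crossing
divisor. We regard $\V_0$ as a sheaf of rational $1$-forms on $W$. Over $X^\circ$ the
map $h$ factors locally through charts. Logarithmic forms pull back to logarithmic
forms, so \eqref{eq:log} gives $\V_0\subset\Omega_W^1(\log B)$ over $X^\circ$. Hence
there is an effective divisor $R$, lying over $X\setminus X^\circ$, such that
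\[
\V:=\V_0(-R)\subset\Omega^1_W(\log B)
\]
on all of $W$. Cycle classes of codimension at most two on $X$ are determined by
their restrictions to $X^\circ$, over which $\V=\rho^*\Omega_g$. Thus
\begin{equation}\label{eq:push}
h_*c_1(\V)=\deg h\cdot(K_X+D),\qquad h_*\MY(\V)=\deg h\cdot\MY(X,D).
\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{Removing the poles.}

\noindent
For each $m\ge1$, Kawamata's covering lemma \cite[Prop.~4.1.12]{Laz04} provides a
finite surjective morphism $\kappa_m\colon W_m\to W$ from a projective manifold such
that $\kappa_m^*B=mB_m$, where $B_m$ is a reduced simple normal crossing divisor. Put
\[
\V_m=(\kappa_m^*\V)(-B_m)\subset\Omega^1_{W_m}(\log B_m)(-B_m)\subset\Omega^1_{W_m}.
\]
The rational Chern classes of this bundle are
\begin{equation}\label{eq:twist}
\begin{aligned}
c_1(\V_m)&=\kappa_m^*\bigl(c_1(\V)-\tfrac nmB\bigr),\\
c_2(\V_m)&=\kappa_m^*\bigl(c_2(\V)-\tfrac{n-1}{m}\,c_1(\V)\cdot B
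+\tfrac{n(n-1)}{2m^2}B^2\bigr).
\end{aligned}
\end{equation}

\medskip\noindent
\textbf{Step 3.} \emph{Conclusion.}

\noindent
Let $W_m\to Z_m\xrightarrow{g_m}X$ be the Stein factorization of $h\circ\kappa_m$. The
finite map $g_m$ factors through $g$, so it is adapted. The birational map
$W_m\to Z_m$ is an isomorphism over an open subset of $g_m^{-1}(X^\circ)$ whose
complement in $Z_m$ has codimension at least two. On that subset,
$\V_m\subset\kappa_m^*\V=\Omega_{g_m}$ by \eqref{eq:funct}. Degrees with respect to the
pull-back of $A$, on $W_m$ as on $Z_m$, depend only on the restriction of a sheaf to
that subset. Hence Theorem~\ref{thmC} shows that $\V_m$ and $\kappa_m^*h^*A$ satisfy
the hypothesis of Proposition~\ref{prop:higgs}.

Divide the resulting inequality by $\deg(h\circ\kappa_m)$ and let $m\to\infty$. By
\eqref{eq:twist} and \eqref{eq:push}, the limit is the inequality of the theorem.
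\end{proof}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}
By Lemma~\ref{lem:charts}, Theorem~\ref{thm:quant} applies to the pair of
Theorem~\ref{thmB}. Write $K=K_X+D$, and take $A=K+tH$ with $t>0$ rational. Since $K$
is nef, $0\le tH\cdot A^{n-1}\le A^n$. Therefore
\begin{equation}\label{eq:last}
\MY(X,D)\cdot(K+tH)^{n-2}\ge-n\,t\,H\cdot(K+tH)^{n-1}.
\end{equation}
By definition of the numerical dimension, $K^{\nu+1}$ is numerically trivial. So the
left side of \eqref{eq:last} equals
\[
\binom{n-2}{i}\,t^j\,\MY(X,D)\cdot K^i\cdot H^j+O(t^{j+1}).
\]
The right side is $O(t^{j+1})$. This is clear if $j=0$. If $j>0$, then $\nu=n-2-j$
and the right side is even $O(t^{n-\nu})=O(t^{j+2})$. Dividing by $t^j$ and letting
$t\to0$ proves Theorem~\ref{thmB}.

For Theorem~\ref{thmA}, take $D=0$ and let $t\to0$ in \eqref{eq:last}. A terminal
variety is smooth in codimension two, so its orbifold Chern classes are the usual
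ones. \qed

\subsection{Scope of the argument}
The dlt condition and the standard coefficients were used only through
Lemma~\ref{lem:charts}. The conclusion of Theorem~\ref{thmB} therefore holds for
every lc pair with $K_X+D$ nef which has charts in codimension two. In particular it
holds for log smooth pairs with rational coefficients and $K_X+D$ nef.

\begin{thebibliography}{GKKP11}

\bibitem[Aub78]{Aub78} T.~Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les
vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. \textbf{102} (1978).

\bibitem[dB26]{dB26} M.~de Borbon, \emph{K\"ahler--Einstein cone metrics and
parabolic bundles}, arXiv:2609.24597.

\bibitem[CGP13]{CGP13} F.~Campana, H.~Guenancia and M.~P\u aun, \emph{Metrics with
cone singularities along normal crossing divisors and holomorphic tensor fields},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013).

\bibitem[CP19]{CP19} F.~Campana and M.~P\u aun, \emph{Foliations with positive slopes
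and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES
\textbf{129} (2019).

\bibitem[CGG23]{CGG23} B.~Claudon, P.~Graf and H.~Guenancia, \emph{Equality in the
Miyaoka--Yau inequality and uniformization of non-positively curved klt pairs},
arXiv:2305.04074.

\bibitem[Eno88]{Eno88} I.~Enoki, \emph{Stability and negativity for tangent sheaves
of minimal K\"ahler spaces}, in Geometry and analysis on manifolds, Lecture Notes in
Math. 1339, Springer, 1988.

\bibitem[GGK19]{GGK19} D.~Greb, H.~Guenancia and S.~Kebekus, \emph{Klt varieties with
trivial canonical class: holonomy, differential forms, and fundamental groups},
Geom. Topol. \textbf{23} (2019).

\bibitem[GKKP11]{GKKP11} D.~Greb, S.~Kebekus, S.~Kov\'acs and T.~Peternell,
\emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114}
(2011).

\bibitem[GKPT19]{GKPT19} D.~Greb, S.~Kebekus, T.~Peternell and B.~Taji, \emph{The
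Miyaoka--Yau inequality and uniformisation of canonical models}, Ann. Sci. \'Ec.
Norm. Sup\'er. \textbf{52} (2019).

\bibitem[Gue16]{Gue16} H.~Guenancia, \emph{Semistability of the tangent sheaf of
singular varieties}, Algebr. Geom. \textbf{3} (2016).

\bibitem[GP16]{GP16} H.~Guenancia and M.~P\u aun, \emph{Conic singularities metrics
with prescribed Ricci curvature: general cone angles along normal crossing
divisors}, J. Differential Geom. \textbf{103} (2016).

\bibitem[GT22]{GT22} H.~Guenancia and B.~Taji, \emph{Orbifold stability and
Miyaoka--Yau inequality for minimal pairs}, Geom. Topol. \textbf{26} (2022),
1435--1482; arXiv:1611.05981.

\bibitem[IJZ26]{IJZ26} M.~Iwai, S.~Jinnouchi and S.~Zhang, \emph{Semipositivity of
the orbifold second Chern class in Fujiki's class}, arXiv:2607.18699.

\bibitem[Kob87]{Kob87} S.~Kobayashi, \emph{Differential geometry of complex vector
bundles}, Princeton University Press, 1987.

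\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem[Lan04]{Lan04} A.~Langer, \emph{Semistable sheaves in positive
characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.

\bibitem[Lan15]{Lan15} A.~Langer, \emph{Bogomolov's inequality for Higgs sheaves in
positive characteristic}, Invent. Math. \textbf{199} (2015), 889--920.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem[Miy77]{Miy77} Y.~Miyaoka, \emph{On the Chern numbers of surfaces of general
type}, Invent. Math. \textbf{42} (1977).

\bibitem[Miy87]{Miy87} Y.~Miyaoka, \emph{The Chern classes and Kodaira dimension of a
minimal variety}, in Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10,
North-Holland, 1987.

\bibitem[Mum83]{Mum83} D.~Mumford, \emph{Towards an enumerative geometry of the
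moduli space of curves}, in Arithmetic and geometry II, Progr. Math. 36,
Birkh\"auser, 1983.

\bibitem[Sim88]{Sim88} C.~Simpson, \emph{Constructing variations of Hodge structure
using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc.
\textbf{1} (1988).

\bibitem[Yau77]{Yau77} S.-T.~Yau, \emph{Calabi's conjecture and some new results in
algebraic geometry}, Proc. Nat. Acad. Sci. USA \textbf{74} (1977).

\bibitem[Yau78]{Yau78} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge--Amp\`ere equation I}, Comm. Pure Appl. Math.
\textbf{31} (1978).

\bibitem[ZZZ25]{ZZZ25} C.~Zhang, S.~Zhang and X.~Zhang, \emph{The Miyaoka--Yau
inequality for minimal K\"ahler klt spaces}, arXiv:2503.13365.

\end{thebibliography}

\end{document}
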